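# Realizing scaling groups by trees and by solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levitin showed that every finitely generated subgroup of $\mathbb R_{>0}$ is the scaling group of a graph of bounded degree. We determine all scaling groups of uniformly discrete spaces of bounded geometry: they are exactly the $\sigma$-compact subgroups, and each is realized by a tree of maximal degree 3. We also realize every countable subgroup by a compactly generated solvable Lie group, and every subgroup of $\mathbb Q_{>0}$ by a finitely generated solvable group.

## 1. Introduction

A metric space is *UDBG* if it is uniformly discrete and its balls of each given radius have bounded cardinality. Let $\partial_rS$ be the set of points within distance $r$ of both $S$ and its complement. A quasi-isometry $q$ between UDBG spaces is *quasi-$\kappa$-to-one* if there are $C,r$ such that
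$$\bigl|\,|q^{-1}(S)|-\kappa|S|\,\bigr|\le C|\partial_rS|\qquad\text{for all finite }S.\tag{1}$$
The *scaling group* $\mathrm{Sc}(X)\le\mathbb R_{>0}$ consists of the $\kappa$ for which $X$ has a quasi-$\kappa$-to-one self-quasi-isometry.

These notions are due to Genevois and Tessera [GT1], who also define them for compactly generated locally compact groups. There one uses a word metric, Haar measure, measurable maps, $r=2$, and *thick* sets $S$ (unions of unit balls) of finite measure.

**Previous results.** Levitin [L] proved that every finitely generated $\Gamma\le\mathbb R_{>0}$ is the scaling group of a graph whose degree is bounded in terms of the number of generators. The proof uses the rigidity theorems of Eskin–Fisher–Whyte and Peng, and the graphs are far from homogeneous.

The motivating problem [GT1, Question 7.6] asks which finitely generated $\Gamma$ are scaling groups of *groups*. To my knowledge, the only values previously obtained for finitely generated groups are $\mathbb R_{>0}$ [GT1], the trivial group [GT2, D2], and groups generated by finitely many primes [Dy, GT1]. See [D3] for a recent account.

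**New results.**

**Theorem A.** *For a subgroup $\Gamma\le\mathbb R_{>0}$ the following are equivalent.*

1. *$\Gamma$ is the scaling group of a UDBG space.*
2. *$\Gamma$ is $\sigma$-compact, that is, a countable union of compact sets.*
3. *$\Gamma$ is the scaling group of an amenable tree of maximal degree 3.*

Thus all countable subgroups occur. So do uncountable proper subgroups, such as one generated by a Cantor set of algebraically independent numbers. Not all subgroups occur, since there are $2^{2^{\aleph_0}}$ subgroups and only $2^{\aleph_0}$ are $\sigma$-compact.

**Theorem B.** *Every countable subgroup of $\mathbb R_{>0}$ is the scaling group of a compactly generated unimodular solvable Lie group whose identity component is a central copy of $\mathbb R$.*

**Theorem C.** *Every subgroup of $\mathbb Q_{>0}$ is the scaling group of a finitely generated solvable group.*

Theorem C gives continuum many scaling groups of finitely generated groups, including $\langle 6\rangle$, $\langle 2/3\rangle$ and $\mathbb Q_{>0}$. It answers the Genevois–Tessera question for rational generators. Theorem B answers its locally compact version for arbitrary generators. I do not decide whether a finitely generated group can have a proper scaling group containing an irrational number.

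We use the following facts from [GT1].

* **(F1)** [Proposition 3.6] Being quasi-$\kappa$-to-one is unaffected by moving a quasi-isometry a bounded distance. Factors multiply under composition and are inverted by quasi-inverses. Hence graphs related by a quasi-$\kappa$-to-one quasi-isometry have the same scaling group.
* **(F2)** [Proposition 1.4] A compactly generated locally compact group has the same scaling group as each of its uniform lattices.
* **(F3)** [Remark 2.6] An amenable unimodular compactly generated group contains thick sets $S_n$ of finite measure with $\mu(\partial_rS_n)/\mu(S_n)\to0$ for every $r$.

## 2. Proof of Theorem A

The implication (3)⇒(1) is trivial.

### 2.1. Scaling groups are σ-compact

Let $X$ be UDBG with base point $o$. Let $A_n$ be the set of $\kappa\in[1/n,n]$ for which there is a self-quasi-isometry $q$, with all constants at most $n$, such that $d(q(o),o)\le n$ and (1) holds with $C=r=n$. Then $\mathrm{Sc}(X)=\bigcup_nA_n$, so it suffices to show that $A_n$ is closed.

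Let $\kappa_j\in A_n$ converge to $\kappa$, with witnesses $q_j$. Balls are finite, so after passing to a subsequence $q_j(x)$ is eventually constant for each $x$. Call the limit map $q$.

For finite $S$, all the sets $q_j^{-1}(S)$ lie in one ball. Hence $q_j^{-1}(S)=q^{-1}(S)$ for large $j$. The quasi-isometry inequalities, the coarse density of the image and inequality (1) therefore pass to the limit. So $\kappa\in A_n$, which proves (1)⇒(2).

### 2.2. Encoding Γ in a sequence

For the rest of this section, $\Gamma$ is $\sigma$-compact.

**Lemma 1.** *There is $\varphi:\{1,2,\dots\}\to\{0,1,\dots\}$ such that:*

* *(a) $\varphi(k!)=0$ for all $k$;*
* *(b) if $\gamma\in\Gamma$ and $\gamma\ge1$, then $\sup_n|\varphi(\lceil n/\gamma\rceil)-\varphi(n)|<\infty$;*
* *(c) if $\kappa>0$, $n_k=k!/\kappa+O(1)$ and $\varphi(n_k)$ is bounded, then $\kappa\in\Gamma$.*

*Proof.* Write $\Gamma=\bigcup_{j\ge1}C_j$ with $C_j=C_j^{-1}\subset[2^{-j},2^j]$ compact. Let $\Gamma_j$ be the union of $\{1\}$ and all products $C_{j_1}\cdots C_{j_l}$ with $j_1+\dots+j_l\le j$. These sets are compact, symmetric and increasing, and they exhaust $\Gamma$. They satisfy $\Gamma_j\subset[2^{-j},2^j]$ and $\Gamma_i\Gamma_j\subset\Gamma_{i+j}$. Put
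$$\varphi(n)=\min\{j\ge0:\ |n-\eta\,k!|\le4^j\text{ for some }\eta\in\Gamma_j,\ k\ge1\}.$$
Then (a) is clear.

Suppose $i\ge1$, $\eta\in\Gamma_i$ and $|m-\eta n|\le2^i$. Then $\varphi(m)\le\varphi(n)+i$, because $2^i+2^i4^j\le4^{i+j}$. If $1\le\gamma\in\Gamma_i$ and $m=\lceil n/\gamma\rceil$, then both $|m-\gamma^{-1}n|$ and $|n-\gamma m|$ are at most $2^i$. This gives (b).

In (c) we have $k!/\kappa=\eta_k\,l_k!+O(1)$, with all $\eta_k$ in a single $\Gamma_j$. The ratios $l_k!/k!$ are bounded away from $0$ and $\infty$, so $l_k=k$ for large $k$. Thus $\eta_k\to1/\kappa$, and $1/\kappa\in\Gamma_j$. ∎

### 2.3. The tree

Rooted trees are always glued by their roots. Let $\mathsf T$ be the infinite rooted binary tree. For a rooted tree $Z$, form $U(Z)$ by gluing a copy of $Z$ to every vertex of $\mathsf T$, and a second copy to the root.

Contracting the two edges of $\mathsf T$ at the root turns $U(Z)$ into a wedge of two copies of $U(Z)$. Iterating gives:

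$(*)$ *Contracting a suitable subtree of $\mathsf T$ with $2k-1$ vertices turns $U(Z)$ into a wedge of $k$ copies of $U(Z)$.*

This applies in particular to $\mathsf T=U(\text{point})$.

Put $b(n)=2^{\varphi(n)}$. Let $Z_n$ be the tree rooted at $v_0$ that consists of:

* a path $v_0,\dots,v_{b(n)}$, called the *stalk*;
* a copy of $\mathsf T$ glued to each of $v_1,\dots,v_{b(n)}$;
* a path of $n$ new vertices numbered $1,\dots,n$, called the *hair*, with vertex $1$ joined to $v_{b(n)}$.

Form $X$ from the ray $1,2,3,\dots$ by gluing $U(Z_n)$ to the vertex $n$, for each $n$. This tree has bounded degree. It is amenable because long hairs are Følner sets.

The *core* of $X$ is the set of vertices lying in no hair. When $X$ is rooted at the start of the ray, every core vertex has at least two children in the core.

In a graph of bounded degree, we may replace $\partial_rS$ in (1) by the set $\partial S$ of edges with exactly one endpoint in $S$.

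**Lemma 2.** *Let $X'$ be a bounded-degree graph whose vertices are partitioned into a core and numbered hairs, and let $\gamma\ge1$. Suppose a quasi-isometry $q:X'\to X$ sends core to core, induces a bijection between the sets of hairs, and maps each hair onto the corresponding hair by $i\mapsto\lceil i/\gamma\rceil$. Then $q$ is quasi-$\gamma$-to-one.*

*Proof.* Let $S\subset X$ be finite, and let $S_0$ be its part in the core. The vertices of $S_0$ have at least $2|S_0|$ children in the core, and at most $|S_0|$ of these lie in $S$. So $|S_0|\le|\partial S|$. The fibres of $q$ have bounded size, so $S_0$ contributes $O(|\partial S|)$ to the left side of (1).

The set $S\setminus S_0$ is a union of maximal subpaths of hairs. The parent of the first vertex of such a subpath lies either outside $S$ or in $S_0$. Hence there are at most $2|\partial S|$ subpaths. Each contributes an error of at most $\gamma+1$. ∎

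### 2.4. The inclusion Γ ⊂ Sc(X)

A *collapse* is a quotient map that contracts disjoint subtrees of uniformly bounded size. Collapses are quasi-isometries.

Fix $\gamma\in\Gamma$ with $\gamma\ge1$, and write $m(n)=\lceil n/\gamma\rceil$. This map is onto the positive integers, and its fibres are intervals of bounded size.

By Lemma 1(b), the larger of $b(n)$ and $b(m(n))$ is $k_n$ times the smaller, where the $k_n$ are bounded integers. Define $Z'_n$ like $Z_n$, but with the shorter of these two stalks, with $k_n$ copies of $\mathsf T$ at each non-root stalk vertex, and with a hair of length $m(n)$.

Both $Z_n$ and $Z_{m(n)}$ collapse onto $Z'_n$, uniformly in $n$:

* in the one with the longer stalk, contract consecutive blocks of $k_n$ non-root stalk vertices;
* in the other, apply $(*)$ to each copy of $\mathsf T$;
* in $Z_n$, also contract the fibres of $i\mapsto\lceil i/\gamma\rceil$ in the hair.

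Let $X''$ be the ray with $U(Z'_n)$ glued to the vertex $m(n)$, for each $n$. There are two collapses $X\to X''$.

* The collapse $\pi_1$ contracts the fibres of $m(\cdot)$ in the ray and collapses every copy of $Z_n$ to $Z'_n$.
* The collapse $\pi_2$ first uses $(*)$ to turn each $U(Z_j)$ into a wedge of copies of itself, one for each $n$ with $m(n)=j$. In the copy indexed by $n$, it then collapses every $Z_j$ to $Z'_n$.

The map $\pi_2$ identifies no hair vertex with another vertex. So if $s$ is a section of $\pi_2$, then $s\circ\pi_1:X\to X$ satisfies Lemma 2. Thus $\gamma\in\mathrm{Sc}(X)$. Taking inverses gives $\Gamma\subset\mathrm{Sc}(X)$.

### 2.5. The inclusion Sc(X) ⊂ Γ

Let $q:X\to X$ be a quasi-$\kappa$-to-one quasi-isometry with quasi-inverse $q'$. The *depth* of a vertex is its distance from the core.

The core is the union of all bi-infinite geodesics. By the Morse lemma, $q$ and $q'$ map it into a bounded neighbourhood of itself. Hence a set has bounded depth if and only if its image does. Also, two vertices at distance at most $L$, one of which has depth greater than $L$, lie in the same hair.

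It follows that there is $R$ with this property: for each hair $I$ with $|I|\ge R$, the map $q$ sends all vertices of $I$ of depth at least $R$ into a single hair $q_*I$. The same holds for $q'$.

Choose $R'\ge R$ so that whenever $x$ has depth at least $R'$, the vertex $q(x)$ has depth at least $R$ and $q'q(x)$ lies in the hair of $x$. Then $q'_*q_*I=I$ for $|I|\ge R'$. So $q_*$ is injective on these hairs.

Let $|I|\ge R'$. The set $q^{-1}(q_*I)$ contains all but at most $R$ vertices of $I$. By injectivity, its vertices outside $I$ have depth less than $R'$. Their images therefore have bounded depth in $q_*I$, so there are boundedly many of them. A hair has exactly one boundary edge, so (1) gives
$$|I|=\kappa\,|q_*I|+O(1).$$

For large $k$, let $I$ and $J$ be the hairs of the two copies of $Z_{k!}$ glued at the ray vertex $k!$. Their stalks have length 1, so their vertices of depth $R$ are at distance $2R+2$. The images of these two vertices are at bounded distance and lie in the distinct hairs $q_*I$ and $q_*J$.

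The path between the images traverses the whole stalk of $q_*I$. Thus $n_k=|q_*I|$ satisfies $n_k=k!/\kappa+O(1)$, and $b(n_k)$ is bounded. By Lemma 1(c), $\kappa\in\Gamma$. We have shown $\mathrm{Sc}(X)=\Gamma$.

Finally, replace each vertex of degree $d>3$ by a path of $d-2$ vertices of degree 3. The resulting tree has maximal degree 3 and is amenable. Its collapse onto $X$ is quasi-one-to-one by Lemma 2. By (F1), its scaling group is $\Gamma$. This proves Theorem A. ∎

## 3. Groups whose scaling factors come from automorphisms

We construct permutational lamplighter groups whose quasi-isometries are forced to be algebraic on a quotient. The strategy of first showing that quasi-isometries preserve "leaves" comes from [GT2] and [BGT]. For permutational wreath products with normal stabilizers, preservation of cosets was proved in [D1]. Our stabilizers are not normal, and we prove what we need directly.

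### 3.1. The construction

The input consists of the following data.

**(D1)** A finitely generated solvable group $Q$ and a locally finite characteristic subgroup $W$, such that each $g\in Q\setminus\{1\}$ has infinitely many $W$-conjugates. In particular $Q$ has trivial centre, and we identify it with $\mathrm{Inn}(Q)$.

**(D2)** A finitely generated solvable group $E$ with $Q\le E\le\mathrm{Aut}(Q)$, and a homomorphism $h:E\to\mathbb Z$ that is nonzero on $Q$. Call $\theta\in\mathrm{Aut}(Q)$ *admissible* if $E_\theta=E\cap\theta^{-1}E\theta$ has finite index in $E$. We require that $\theta E_\theta\theta^{-1}$ then has the same index.

**(D3)** A normalized 2-cocycle $\zeta:E\times E\to\mathbb R$ pulled back from $E/W$, and commuting elements $e,e'\in E$ with $\omega(e,e')=1$. Here $\omega(x,y)=\zeta(x,y)-\zeta(y,x)$.

For commuting $x,y$, the number $\omega(x,y)$ is the commutator of their lifts to the central extension defined by $\zeta$. So $\omega$ is bilinear on abelian subgroups. For admissible $\theta$, put
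$$\lambda(\theta)=m^{-2}\,\omega(\theta e^m\theta^{-1},\theta e'^m\theta^{-1}),$$
where $m\ge1$ is any integer with $e^m,e'^m\in E_\theta$.

With indices taken modulo 3, define
$$\hat H=\{x\in\mathrm{Aut}(Q)^3:x_1Q=x_2Q=x_3Q\},\qquad H=\hat H\cap E^3,$$
$$\Delta=\{x\in H:x_1=x_2=x_3\},\qquad K_i=\{x\in W^3:x_i=1,\ x_{i+1}=x_{i+2}\}.$$
The group $H=Q^3\Delta$ is finitely generated. Let $\tilde H=\mathbb R\times H$, with product
$$(s,x)(t,y)=(s+t+\zeta(x_1,y_1),\,xy).$$
Write $x\mapsto\bar x$ for the projection $\tilde H\to H$.

A *lamp* is a left coset of $K_1$, $K_2$ or $K_3$ in $H$. Let $\mathcal C$ be the group of finitely supported functions from the set of lamps to $\mathbb Z/2$. Put
$$G=\mathcal C\rtimes\tilde H,$$
where $\tilde H$ permutes the lamps by left translation.

We give $G$ the topology in which the central subgroup $\mathbb R$, with its usual topology, is open. Then $G$ is a compactly generated unimodular solvable Lie group. Its Haar measure $\mu$ is Lebesgue measure on each coset of $\mathbb R$. For $t\in\mathbb R$ we write $g+t$ for $gt$. If $\zeta$ is integer-valued, then $\mathcal C\rtimes(\mathbb Z\times H)$ is a finitely generated uniform lattice in $G$.

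**Theorem 3.**

* *(a) Every element of $\mathrm{Sc}(G)$ equals $1/|\lambda(\theta)|$ for some admissible $\theta$ with $\lambda(\theta)\neq0$.*
* *(b) If $\theta$ is admissible, $\gamma>0$, and $\zeta(\theta x\theta^{-1},\theta y\theta^{-1})=\gamma\,\zeta(x,y)$ for all $x,y\in E_\theta$, then $1/\gamma\in\mathrm{Sc}(G)$.*

Generate $\tilde H$ by $[-1,1]$ together with lifts of a finite generating set of $H$. To generate $G$, add the indicator functions of the three lamps $K_i$. Thus a step from $(c,x)$ either moves $x$ to a neighbour or switches a lamp containing $\bar x$. The *leaves* $\{c\}\times\tilde H$ are isometric copies of $\tilde H$.

We will use three immediate properties of this word metric.

* **(M1)** If $d((c,x),(c',x'))\le r$, then $c$ and $c'$ differ only at lamps within distance $r$ of $\bar x$.
* **(M2)** If $c$ and $c'$ differ only at such lamps, then $d((c,x),(c',x))$ is bounded in terms of $r$.
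* **(M3)** Balls are compact. In particular, a subset of $\mathbb R$ is bounded in the word metric exactly when it is bounded in absolute value.

### 3.2. Proof of Theorem 3(b)

For any admissible $\theta$, put $\Theta=(\theta,\theta,\theta)\in\hat H$ and $H_\theta=H\cap\Theta^{-1}H\Theta$. The subgroups $H_\theta$ and $\Theta H_\theta\Theta^{-1}$ contain $Q^3$. By (D2), both have index $[E:E_\theta]$ in $H$.

Choose right coset representatives $r_j$ and $r'_j$ for these subgroups in $\Delta$, with $r_1=r_1'=1$. Define
$$F_\theta(xr_j)=\Theta x\Theta^{-1}r'_j\qquad(x\in H_\theta).$$
This is a bijective quasi-isometry of $H$. Both $\Delta$ and $\Theta$ normalize $K_i$, so $F_\theta(xK_i)=F_\theta(x)K_i$ for all $x\in H$. Thus $F_\theta$ induces a permutation $\pi$ of the lamps.

Under the hypothesis of (b), the map $(t,x)\mapsto(\gamma t,\Theta x\Theta^{-1})$ is an isomorphism between open finite-index subgroups of $\tilde H$. Extend it to $\tilde H$ using lifts of the $r_j$ and $r_j'$. This gives a bijective quasi-isometry $\tilde F$ that covers $F_\theta$ and is affine of slope $\gamma$ on each coset of $\mathbb R$.

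Consider the bijection $(c,x)\mapsto(c\circ\pi^{-1},\tilde F(x))$ of $G$. It and its inverse take lamp switches to lamp switches, and other steps to paths of bounded length. So it is a quasi-isometry. It multiplies $\mu$ by $\gamma$, and hence is quasi-$(1/\gamma)$-to-one. ∎

### 3.3. Leaves are preserved

An *$s$-path* is a sequence of points with consecutive distances at most $s$. We use the three-dimensional Hex theorem [Ga]:

*If the integer points of a box in $\mathbb R^3$ are coloured $1,2,3$, then for some $i$ a $1$-path of colour $i$, for the $\ell^\infty$ metric, joins the two faces perpendicular to the $i$-th axis.*

The statement for boxes follows from the one for cubes by repeating layers.

**Lemma 4.** *Let $X=X_1\times X_2\times X_3$ be a product of three groups with unbounded word metrics, equipped with the maximum metric. Let $\rho:X\to G$, written $\rho(z)=(c_z,x_z)$, be $L$-Lipschitz. Suppose $d(z,z')\le\nu(d(\rho z,\rho z'))$ for an increasing function $\nu$. Then $\rho(X)$ lies in a bounded neighbourhood of a unique leaf. The radius of the neighbourhood is bounded in terms of $L$ and $\nu$.*

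*Proof.* We first prove the following.

**Claim.** *For each $r$ there is $R(r)$ such that, for every lamp $y$ and all $z,z'\in X$, some $2$-path from $B(z,R(r))$ to $B(z',R(r))$ avoids the set $V=\{w\in X:d(\bar x_w,y)\le r\}$.*

After a left translation we may assume $y=K_i$. The group $J=\mathcal C\rtimes K_i$ is locally finite. Since $\zeta$ vanishes on $W\times W$, the points $(c,x)$ with $\bar x\in K_i$ form a subgroup $J\times\mathbb R$.

By (M3), the elements of this subgroup of length at most $2L+2r$ lie in $J_0\times(-T,T)$, for some finite subgroup $J_0\le J$ and some $T>0$.

For $w\in V$, choose $(j,t)\in J\times\mathbb R$ within distance $r$ of $\rho(w)$. Colour $w$ with $1$ or $2$ according to the parity of $\lfloor t/T\rfloor$. Along a monochromatic $2$-path in $V$, both $jJ_0$ and $\lfloor t/T\rfloor$ are constant. Hence such paths have diameter at most some $D=D(r,L,\nu)$. Give $X\setminus V$ colour $3$.

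Fix an integer $N>2D$. In each $X_i$, choose a geodesic $g_i:\{0,\dots,n_i\}\to X_i$ with $n_i\ge N$ that starts at $z_i$ and ends within $2N$ of $z_i'$. Renumber the factors so that $n_3$ is largest. The map
$$(a,b,t)\mapsto\Bigl(g_1\bigl(a+\lfloor t(n_1-N)/n_3\rfloor\bigr),\ g_2\bigl(b+\lfloor t(n_2-N)/n_3\rfloor\bigr),\ g_3(t)\Bigr)$$
is a $2$-bi-Lipschitz embedding of $\{0,\dots,N\}^2\times\{0,\dots,n_3\}$ in $X$.

Pull back the colouring. Since $N>2D$, colours $1$ and $2$ cannot join their pairs of faces. So colour $3$ joins the faces $t=0$ and $t=n_3$. This proves the Claim with $R(r)=3N$.

Now put $r_1=L\cdot R(2L)$ and fix a lamp $y$. Suppose $\bar x_z$ and $\bar x_{z'}$ are both farther than $r_1$ from $y$. By (M1), the function $w\mapsto c_w(y)$ is constant on each of the balls of radius $R(2L)$ about $z$ and $z'$. It is also constant along the path given by the Claim for $r=2L$. Thus $c_z(y)=c_{z'}(y)$.

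The Claim also shows that $d(\bar x_z,y)$ is unbounded on $X$. So such points $z$ exist, and we may call their common value $c(y)$.

For every $z$, the functions $c$ and $c_z$ differ only at lamps within $r_1$ of $\bar x_z$. There are finitely many of these lamps, so $c\in\mathcal C$. By (M2), $\rho(z)$ is uniformly close to $(c,x_z)$. Uniqueness of $c$ follows from (M1) and the unboundedness of $d(\bar x_z,y)$ for each $y$. ∎

### 3.4. Maps preserving the lamps are algebraic

In this subsection we identify subsets of $H$ with their preimages in $\tilde H$.

**Lemma 5.** *For each $C$ there are $C'$ and a finite set $\Phi$ of admissible automorphisms with the following property. Let $\beta,\beta'$ be mutually quasi-inverse quasi-isometries of $\tilde H$ with all constants at most $C$. Suppose each maps every lamp into the $C$-neighbourhood of a lamp. Then there are $z\in H$, $\theta\in\Phi$ and a permutation $\sigma$ of the three coordinates of $H$ such that*
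$$d\bigl(\overline{\beta(x)},\ z\,\sigma(F_\theta(\bar x))\bigr)\le C'\qquad\text{for all }x\in\tilde H.$$

*Proof.* Write $A\prec A'$ if $A$ lies in some bounded neighbourhood of $A'$. Write $A\sim A'$ if also $A'\prec A$.

**Step 1: an incidence geometry.** For $g\in Q$, define the *line of type $i$*
$$\ell_i(g)=\{x\in H:x_{i+1}x_{i+2}^{-1}=g\}.$$
A *point* is a left coset of $\Delta$. Two lines of different types intersect in one point. The lines $\ell_1(g_1),\ell_2(g_2),\ell_3(g_3)$ share a point exactly when $g_1g_2g_3=1$.

The group $\hat H$ acts on lines by $u\cdot\ell_i(g)=\ell_i(u_{i+1}gu_{i+2}^{-1})$. This extends left translation by $H$. Each ball meets only finitely many lines.

If a subgroup $S\le H$ satisfies $S\prec\ell$, then all the lines $s^{-1}\ell$ with $s\in S$ meet one ball. So the $S$-orbit of $\ell$ is finite. By (D1), the only line with finite $K_i$-orbit is $\ell_i(1)$. Likewise, the only lines with finite $\Delta$-orbit are the three lines $\ell_j(1)$. Translating, we get:

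* **(i)** Each lamp $y$ lies in a line $\ell(y)$, and $y\prec\ell$ holds for no other line $\ell$.
* **(ii)** If $p$ is a point and $p\prec\ell$, then $p\subset\ell$.

The lines of type $i$ are the left cosets of the subgroup $\ell_i(1)$, in which $K_i$ is normal. Therefore:

* **(iii)** Each line is the union of the lamps it contains, and these lamps are pairwise $\sim$-equivalent.

Finally:

* **(iv)** If two lines have different types, the intersection of their $r$-neighbourhoods lies within a distance of their common point that depends only on $r$.

To see (iv), translate so that the common point is $\Delta$. If $x$ is near both lines, then all $x_i^{-1}x_j$ have bounded length in $E$. So $x$ is near $(x_1,x_1,x_1)$.

**Step 2: $\beta$ permutes the lines.** Let $y$ be a lamp. Choose lamps $y'$ and $y''$ whose $C$-neighbourhoods contain $\beta(y)$ and $\beta'(y')$ respectively. Then $y\prec y''$, so $y\sim y''$ by (i) and (iii). Hence $y'\prec\beta(y'')\sim\beta(y)$, and so $y'\sim\beta(y)$.

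By (i) and (iii), the line $\ell(y')$ depends only on $\ell=\ell(y)$. Call it $\beta_*\ell$. By (iii), $\beta(\ell)$ lies in the $C$-neighbourhood of $\beta_*\ell$. The same construction for $\beta'$ gives the inverse of $\beta_*$.

**Step 3: $\beta_*$ permutes the types and preserves concurrency.** The homomorphism $x\mapsto h(x_{i+1})-h(x_{i+2})$ is Lipschitz and equals $h(g)$ on $\ell_i(g)$. So, given two lines $\ell,\ell'$ of one type, there is a line $\ell''$ as far as we wish from both.

If $\ell''$ is far enough, then $\beta_*\ell''$ is disjoint from $\beta_*\ell$ and from $\beta_*\ell'$. Indeed, $\beta'$ would send a common element close to two distant lines. These three image lines therefore have the same type. Being a bijection, $\beta_*$ permutes the three types.

Let $\ell,\ell',\ell''$ now be the three lines through a point $p$, and put $p'=\beta_*\ell\cap\beta_*\ell'$. By (iv), $\beta(p)$ lies in a uniform neighbourhood of $p'$, and $\beta'(p')\prec p$. Hence $p'\prec\beta(p)\prec\beta_*\ell''$. By (ii), $p'\subset\beta_*\ell''$.

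**Step 4: the automorphism.** Apply Step 3 to $p=\Delta$, and choose $z\in p'$ uniformly close to $\overline{\beta(1)}$. Choose $\sigma$ that permutes the types as $\beta_*$ does. Put
$$f(x)=\sigma^{-1}\bigl(z^{-1}\overline{\beta(x)}\bigr).$$
Then $f(1)$ is uniformly bounded. The permutation of lines induced by $f$ has the form $\ell_i(g)\mapsto\ell_i(\theta_i(g))$, where the $\theta_i$ are bijections of $Q$ fixing $1$.

We now use the classical argument that isotopic groups are isomorphic [A]. Put $\theta(g)=\theta_3(g^{-1})^{-1}$. Preservation of concurrency says that
$$\theta_1(g)\,\theta_2(g')=\theta(gg').$$
Setting $g=1$ or $g'=1$ gives $\theta_1=\theta_2=\theta$. So $\theta$ is an automorphism, and $\theta_3=\theta$. Thus $f$ acts on lines as $\Theta=(\theta,\theta,\theta)$ does.

**Step 5: recovering $f$.** Let $\mathcal L$ consist of the three lines $\ell_i(1)$ and the lines $\ell_1(s)$, for $s$ in a finite generating set of $Q$. An element of $\hat H$ fixing the first three lines is diagonal. If it fixes the others as well, it is trivial. So elements of $\hat H$ are determined by their action on $\mathcal L$.

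For $x\in\tilde H$ and $\ell\in\mathcal L$, the line $\bar x\ell$ passes uniformly close to $x$. Hence $\Theta\bar x\ell$ passes uniformly close to $f(x)$, and $f(x)^{-1}\Theta\bar x\ell$ meets a fixed ball. It follows that
$$f(x)^{-1}\Theta\bar x\in\Omega\qquad\text{for all }x\in\tilde H,\tag{2}$$
where $\Omega\subset\hat H$ is a finite set depending only on $C$.

Taking $x=1$ confines $\theta$ to a finite set depending only on $C$. By (2), the coset $H\Theta$ has finite orbit under right multiplication by $H$. Its stabilizer $H\cap\Theta^{-1}H\Theta$ thus has finite index, which means that $\theta$ is admissible.

For $\bar x\in H_\theta$, (2) says that $f(x)^{-1}F_\theta(\bar x)$ lies in the finite set $\Omega\Theta^{-1}\cap H$. Both maps are coarsely Lipschitz and $H_\theta$ is coarsely dense. So $f(x)$ and $F_\theta(\bar x)$ are close for all $x$. The bound is uniform because only finitely many $\theta$ occur. ∎

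### 3.5. Proof of Theorem 3(a)

Let $q:G\to G$ be a quasi-$\kappa$-to-one quasi-isometry.

**Step 1: a normal form for $q$.** The preimage $X$ of $Q^3$ in $\tilde H$ is a product $\tilde Q\times Q\times Q$, where $\tilde Q$ is the central extension of $Q$ defined by $\zeta$. It is compactly generated and open, so its inclusion is Lipschitz and uniformly proper.

Lemma 4 therefore applies, with uniform constants, to all the maps $X\to G$ given by $w\mapsto q(c,xw)$. Since $X$ is normal in $\tilde H$, its cosets are at finite Hausdorff distance from one another. So the resulting leaf depends only on $c$.

The same holds for a quasi-inverse of $q$. The uniqueness in Lemma 4 shows that the two induced maps on leaves are mutually inverse. After a bounded change, then,
$$q(c,x)=(\alpha(c),\beta_c(x)),$$
where $\alpha$ is a bijection and the $\beta_c$ are quasi-isometries of $\tilde H$ with uniform constants.

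Let $y$ be a lamp, and let $c'$ be $c$ with $y$ switched. Choose a lamp $y'$ at which $\alpha(c)$ and $\alpha(c')$ differ. For $\bar x\in y$, the points $(c,x)$ and $(c',x)$ are adjacent. By (M1), $\beta_c(x)$ is then uniformly close to $y'$. The same argument applies to the quasi-inverse.

So Lemma 5 applies to every $\beta_c$ with one constant $C$. After a further bounded change, $\beta_c$ exactly covers a bijection
$$F_c(x)=z_c\,\sigma_c(F_{\theta_c}(x))$$
of $H$, with $\theta_c$ in a fixed finite set. In particular, $q$ induces a bijection of $G/\mathbb R$.

Finally, precompose $q$ with the map that rounds the real coordinate down to an integer. This makes $q$ measurable and keeps all the properties above. By (F1), $q$ is still quasi-$\kappa$-to-one.

**Step 2: the slope along $\mathbb R$.** Define $\psi_g$ by $q(g+t)=q(g)+\psi_g(t)$. Then
$$\psi_g(s+t)=\psi_g(s)+\psi_{g+s}(t),$$
so (M3) gives $|\psi_g(t)|=O(1+|t|)$ uniformly. We also have
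$$q(g+t)^{-1}q(g'+t)=q(g)^{-1}q(g')+\bigl(\psi_{g'}(t)-\psi_g(t)\bigr).$$
By (M3) again,
$$\sup_t|\psi_{g'}(t)-\psi_g(t)|\ \text{ is bounded in terms of }d(g,g').\tag{3}$$

Fix $c$, and put $\theta=\theta_c$ and $\lambda=\lambda(\theta)$. Take $m$ as in the definition of $\lambda(\theta)$. Let $u,u'\in\tilde H$ lift the diagonal elements of $H$ with entries $e^m$ and $e'^m$. Let $v,v'$ lift their conjugates by $\Theta$. We make these choices depend only on $\theta$. In $\mathbb R$ we have
$$[u^k,u'^k]=k^2m^2,\qquad[v^k,v'^k]=\lambda k^2m^2.$$

Coordinate permutations fix $\Delta$ pointwise. So for $\bar x\in H_\theta$, the elements $\beta_c(xu^{\pm1})$ and $\beta_c(x)v^{\pm1}$ have the same image in $H$. They are also at bounded distance. By (M3),
$$\beta_c(xu^{\pm1})=\beta_c(x)v^{\pm1}+O(1),$$
and likewise for $u'$ and $v'$. Following the commutator through its $4k$ letters gives
$$\psi_{(c,x)}(k^2m^2)=\lambda k^2m^2+O(k).$$

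Consecutive numbers $k^2m^2$ differ by $O(k)$, so we can interpolate to all $t\ge0$. The identity $\psi_g(-t)=-\psi_{g-t}(t)$ handles negative arguments, and (3) extends the estimate to the whole leaf. We obtain
$$\psi_g(t)=\lambda t+O\bigl(1+\sqrt{|t|}\bigr).\tag{4}$$
The implied constant is uniform over all leaves, since only finitely many $\theta_c$ occur. By (3), $\lambda$ is the same for all leaves.

Moreover $\lambda\ne0$. Indeed, $q$ is a quasi-isometry, so by (M3) a unit interval contains $\psi_g(n)$ for only boundedly many integers $n$. Thus $\psi_g(1),\dots,\psi_g(N)$ cannot all lie in an interval of length $O(\sqrt N)$.

**Step 3: the scaling factor.** Fix a large integer $T$, and tile each coset of $\mathbb R$ by half-open intervals of length $T$. Since $q$ permutes these cosets, (4) gives
$$\mu(q^{-1}(I))=T/|\lambda|+O(\sqrt T)$$
uniformly over all tiles $I$.

Take $S_n$ as in (F3). Let $S_n^-$ be the union of the tiles contained in $S_n$, and $S_n^+$ the union of the tiles meeting $S_n$. Then $S_n^+\setminus S_n^-\subset\partial_TS_n$, so $\mu(S_n^\pm)/\mu(S_n)\to1$. Therefore
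$$\kappa=\lim_n\frac{\mu(q^{-1}(S_n))}{\mu(S_n)}=\frac1{|\lambda|}+O(T^{-1/2}).$$
Letting $T\to\infty$ finishes the proof. ∎

## 4. Proofs of Theorems B and C

### 4.1. Algebraic preparation

Let $P=\mathbb Z\wr\mathbb Z=A\rtimes\langle t\rangle$, where $A$ is free abelian of countably infinite rank. Let
$$Q_0=\mathbb Z\wr P=M\rtimes P,$$
where $M=\mathbb Z[P]$ has basis $(\varepsilon_x)_{x\in P}$. The group $Q_0$ is finitely generated, solvable, torsion-free and centreless. Let $h:Q_0\to\mathbb Z$ be the exponent sum of $t$.

**Lemma 6.** *Every automorphism $\theta$ of $Q_0$ permutes the set $\{\pm\varepsilon_x\}$ and satisfies $h\circ\theta=\pm h$.*

*Proof.* Suppose an abelian normal subgroup of $Q_0$ contains an element projecting to $p\ne1$ in $P$. It then contains $(p-1)\varepsilon_1$. Commutativity forces $(p-1)^2\varepsilon_1=0$, which is false. So $M$ is the largest abelian normal subgroup, and it is characteristic. In the same way $A$ is characteristic in $P$. This gives $h\circ\theta=\pm h$.

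The element $\theta(\varepsilon_1)$ generates the left module $\mathbb Z[P]$, so it is left invertible. The group $P$ is bi-orderable, by a lexicographic order. Comparing the largest and smallest terms in a product shows that the only left invertible elements are the $\pm\varepsilon_x$. Since the $\varepsilon_x$ are exactly the conjugates of $\varepsilon_1$, the lemma follows. ∎

Let $\Gamma\le\mathbb R_{>0}$ be countable, and choose an epimorphism $\chi:A\to\Gamma$. We use central extensions of the kind introduced by P. Hall [H]. Define a $P$-invariant bilinear form on $M$ by
$$b_\chi(\varepsilon_x,\varepsilon_y)=\begin{cases}\chi(a)&\text{if }x^{-1}y=at\text{ with }a\in A,\\0&\text{otherwise.}\end{cases}$$
For $m,m'\in M$ and $x,x'\in P$, put
$$\zeta_\chi(mx,m'x')=b_\chi(m,x\cdot m').$$
This is a normalized 2-cocycle on $Q_0$. The commutator of lifts of $\varepsilon_x$ and $\varepsilon_y$ is
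$$\chi(a)\ \text{ if }x^{-1}y=at,\qquad-\chi(a)\ \text{ if }y^{-1}x=at,\qquad0\ \text{ otherwise}.\tag{5}$$

For $a\in A$, let $\phi_a$ be the automorphism of $P$ that fixes $A$ pointwise and sends $t$ to $at$. Extend it to $Q_0$ by $\varepsilon_x\mapsto\varepsilon_{\phi_a(x)}$. Then
$$\zeta_\chi(\phi_ag,\phi_ag')=\chi(a)\,\zeta_\chi(g,g').\tag{6}$$

For an infinite, finitely generated, torsion-free solvable group $S$, put
$$S^\sharp=(\mathbb Z/2)\wr\bigl((\mathbb Z/2)\wr S\bigr).$$
Let $W$ be the kernel of the retraction $S^\sharp\to S$.

**Lemma 7.** *The pair $(S^\sharp,W)$ satisfies (D1).*

*Proof.* The subgroup $W$ is locally finite. It is the set of torsion elements, so it is characteristic.

An element outside the base of the outer wreath product has infinitely many conjugates under that base. A nontrivial element of that base has finite nonempty support, so it has infinitely many conjugates under the base of the inner wreath product. Both bases lie in $W$. ∎

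Every automorphism of $S^\sharp$ thus induces an automorphism of $S$. Conversely, an automorphism $\phi$ of $S$ extends to an automorphism $\phi^\sharp$ of $S^\sharp$ by permuting coordinates, and $\phi\mapsto\phi^\sharp$ is a homomorphism.

### 4.2. Proof of Theorem B

Take $E=Q=Q_0^\sharp$. Pull back $h$ and $\zeta=\zeta_\chi$ from $Q_0$, and put $e=\varepsilon_1$ and $e'=\varepsilon_t$. Then (D1)–(D3) hold, and every automorphism of $Q$ is admissible.

By Lemma 6 and (5), every $\lambda(\theta)$ lies in $\pm\Gamma\cup\{0\}$. So Theorem 3(a) gives $\mathrm{Sc}(G)\subset\Gamma$. By (6), Theorem 3(b) applies to each $\phi_a^\sharp$ and gives the reverse inclusion. ∎

### 4.3. Proof of Theorem C

By (F2), it suffices to find data with $\mathrm{Sc}(G)=\Gamma$ and $\zeta$ integer-valued. If $\Gamma=\{1\}$, the data of §4.2 work. So assume $\{1\}\ne\Gamma\le\mathbb Q_{>0}$.

**The group $Q$.** Put
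$$\Sigma=\{\pm(\gamma,\gamma^{-1}):\gamma\in\Gamma\}\subset\mathbb Q^2.$$
Let $R$ be the additive group generated by $\Sigma$. It spans $\mathbb Q^2$.

Let $Q_1$ be the central extension of $Q_0$ by $R$ with cocycle $(\zeta_\chi,\zeta_{1/\chi})$. By (5), $\Sigma$ is exactly the set of nontrivial commutators of lifts of the elements $\pm\varepsilon_x$. So $Q_1$ is generated by lifts of finitely many generators of $Q_0$. It is torsion-free and solvable, and its centre is $R$. Put $Q=Q_1^\sharp$.

By Lemma 6, every automorphism of $Q_1$ preserves $\Sigma$. The induced linear map of $\mathbb Q^2$ therefore preserves the quadratic form $v_1v_2$ on infinitely many lines through the origin, and hence everywhere. So it has determinant $\pm1$.

**The group $E$.** For $v\in R$, let $\tau_v\in\mathrm{Aut}(Q_1)$ multiply each $g$ by the central element $h(g)v$. The homomorphism $v\mapsto\tau_v$ embeds $R$ in $\mathrm{Out}(Q_1)$, because $\tau_v$ acts trivially on the centreless group $Q_0$.

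By Lemma 6, for every $\theta_1\in\mathrm{Aut}(Q_1)$,
$$\theta_1\tau_v\theta_1^{-1}=\tau_{Tv},\qquad\text{where }T=\pm\theta_1|_R.\tag{7}$$
The sign is the one in $h\circ\theta_1=\pm h$. In particular $T\Sigma=\Sigma$ and $|\det T|=1$.

The group $B=R\cap\mathbb Z^2$ is free abelian of rank 2 and contains $(1,1)$. Put
$$E=Q\cdot\{\tau_v^\sharp:v\in B\}\cong Q\rtimes B.$$

Let $\theta\in\mathrm{Aut}(Q)$ be admissible, and let $T$ be given by (7) for the induced automorphism of $Q_1$. We have $E_\theta=Q\rtimes B'$ for a finite-index subgroup $B'\le B$. Reading (7) in $\mathrm{Out}(Q_1)$ shows that conjugation by $\theta$ induces the map $T:B'\to B$. Hence
$$\theta E_\theta\theta^{-1}=Q\rtimes TB'.$$
Since $|\det T|=1$, the subgroups $B'$ and $TB'$ have the same index in $B$.

The group $B$ acts trivially on $Q_0$, so $E$ maps onto $Q_0\times B$. In particular $h$ extends to $E$. Thus (D2) holds.

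**The cocycle.** Let $s:E\to Q_0\to\mathbb Z$ be the homomorphism that sends each $\varepsilon_x$ to $1$ and kills $P$. Let $p:E\to B\to\mathbb Z$ be the first coordinate. Put
$$\zeta(x,y)=s(x)\,p(y).$$
This is an integer-valued normalized cocycle pulled back from $E/W$.

Let $e\in Q_1\le Q$ lift $\varepsilon_1$, and let $e'=\tau^\sharp_{(1,1)}$. These elements commute because $h(e)=0$, and $\omega(e,e')=1$. Thus (D3) holds.

**The scaling group.** Let $\theta$ be admissible. Then $p(\theta(e))=0$, and Lemma 6 gives $s(\theta(e))=\pm1$. So $\lambda(\theta)$ is, up to sign, the first coordinate of $T(1,1)\in\Sigma$. Theorem 3(a) gives $\mathrm{Sc}(G)\subset\Gamma$.

Conversely, let $\gamma=\chi(a)\in\Gamma$. By (6), applied to $\chi$ and $1/\chi$, the automorphism $\phi_a$ lifts to an automorphism $\theta_1$ of $Q_1$ that acts on $R$ by $T=\mathrm{diag}(\gamma,\gamma^{-1})$ and preserves $h$.

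Put $\theta=\theta_1^\sharp$. Then $E_\theta=Q\rtimes(B\cap T^{-1}B)$, which has finite index in $E$ because $T$ is rational. Conjugation by $\theta$ preserves $s$ and multiplies $p$ by $\gamma$. So it multiplies $\zeta$ by $\gamma$, and Theorem 3(b) gives $1/\gamma\in\mathrm{Sc}(G)$.

Hence $\mathrm{Sc}(G)=\Gamma$. By (F2), the finitely generated solvable lattice $\mathcal C\rtimes(\mathbb Z\times H)$ also has scaling group $\Gamma$. ∎

## References

[A] A. A. Albert, *Quasigroups I*, Trans. Amer. Math. Soc. 54 (1943).

[BGT] O. Bensaid, A. Genevois, R. Tessera, *Coarse separation and large-scale geometry of wreath products*, arXiv:2401.18025.

[D1] V. Dumoncel, *On the quasi-isometric classification of permutational wreath products*, arXiv:2409.20159.

[D2] V. Dumoncel, *Quasi-isometric rigidity for lamplighters with lamps of polynomial growth*, arXiv:2502.01849.

[D3] V. Dumoncel, *Analytic, geometric and measured aspects of lamplighter-like groups*, PhD thesis (2026), arXiv:2609.33756.

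[Dy] T. Dymarz, *Bilipschitz equivalence is not equivalent to quasi-isometric equivalence for finitely generated groups*, Duke Math. J. 154 (2010).

[Ga] D. Gale, *The game of Hex and the Brouwer fixed-point theorem*, Amer. Math. Monthly 86 (1979).

[GT1] A. Genevois, R. Tessera, *Measure-scaling quasi-isometries*, arXiv:2105.04883.

[GT2] A. Genevois, R. Tessera, *Asymptotic geometry of lamplighters over one-ended groups*, arXiv:2105.04878.

[H] P. Hall, *Finiteness conditions for soluble groups*, Proc. London Math. Soc. (3) 4 (1954).

[L] D. Levitin, *Metric spaces of arbitrary finitely-generated scaling group*, arXiv:2205.04367.
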